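# Optimal probe exponents for first passage percolation with queried hints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each edge weight of a known graph is multiplied by an independent hidden factor in $[1,\rho]$, and we wish to estimate the $s$–$t$ distance by probing few edges. For continuous doubling dimension $\alpha$, the proof of Karntikoon et al. gives $O(\rho^5\varepsilon^{-2}\log n)^\alpha$ probes. We reduce this to $O(\rho\,\varepsilon^{-2}\log(1/\delta))^\alpha$ for any failure probability $\delta$, under a weaker geometric hypothesis. We also prove that all three exponents are optimal, even for adaptive algorithms: exactly under our hypothesis, and up to an absolute additive constant in terms of $\alpha$. The upper bound rests on a multiplicative Chernoff bound for passage times that holds on every graph. Finally, for identically distributed multipliers and fixed $\varepsilon,\delta$, a bounded number of probes suffices with no geometric hypothesis.

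## 1. Setting and results

Let $G=(V,E,w)$ be a finite connected undirected graph with $n$ vertices, positive weights and distinct vertices $s,t$. The actual weights $X_e\in[w_e,\rho w_e]$ are independent. Their laws are known and may vary from edge to edge. Let $L$ and $T$ be the $s$–$t$ distances under $w$ and $X$, so $L\le T\le\rho L$. A *probe* reveals one $X_e$. An *$(\varepsilon,\delta)$-estimator* is a possibly adaptive and randomized probing algorithm whose output $\hat T$ satisfies
$$\Pr(|\hat T-T|>\varepsilon T)\le\delta .$$
Its *transcript* consists of its coins, its probes and their answers. Given the transcript, the unprobed weights are independent and have their original laws.

A graph has doubling dimension at most $\alpha$ if every ball is covered by $2^\alpha$ balls of half the radius. The *continuous doubling dimension* (cdd) is the limiting doubling dimension when every edge is cut into $k\to\infty$ equal pieces. Our results hold whether this limit is read as a lim inf or a lim sup.

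### Previous results

The main theorem of Karntikoon, Shen, Gollapudi, Kollias, Schild and Sinop [1] gives an $(\varepsilon,8/n)$-estimator with $((\rho\log n)/\varepsilon)^{O(\alpha)}$ probes when the cdd is $\alpha$. It probes the edges of weight above $c\varepsilon^2L/(\rho^4\log n)$ within distance $\rho L$ of $s$. The explicit count is therefore
$$O(\rho^5\varepsilon^{-2}\log n)^\alpha. \tag{1}$$
I know of no later improvement. The lower bound in [1] concerns finding a path, and I know of no earlier lower bound for estimating the distance in this class of graphs.

The proof of (1) uses concentration in the style of Kesten [2] and Talagrand [3], which charges each edge of a shortest path the square of its range. For exponential weights on arbitrary graphs, Aldous [4] proved $\operatorname{Var}T\le \mathbb ET\cdot\max_e\mathbb EX_e$, using the memoryless property.

### New results

Let $E_R$ be the set of edges $e=uv$ with $\min(d_G(s,u),d_G(s,v))+w_e\le R$. For $d\ge1$, say that $G$ has *$(A,d)$-growth* if
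$$\#\{e\in E_R:w_e>r\}\le A(R/r)^d\qquad\text{for all }R,r>0.$$
By Lemma 5, cdd at most $\alpha$ implies $(6^\alpha,\alpha)$-growth.

**Theorem 1 (upper bound).** There is an absolute constant $C$ with the following property. If $G$ has $(A,d)$-growth, $0<\varepsilon\le1$ and $0<\delta\le1/2$, then some $(\varepsilon,\delta)$-estimator always makes at most
$$A\left(\frac{C\rho\ln(1/\delta)}{\varepsilon^2}\right)^{d}$$
probes, in $O(\log\log(\rho+3))$ rounds. A nonadaptive estimator needs at most $1+\log_2\rho$ times this number.

For cdd $\alpha$ and $\delta=1/n$, this replaces $\rho^{5\alpha}$ in (1) by $\rho^\alpha$. For fixed $\delta$ the bound does not depend on $n$.

**Theorem 2 (lower bound).** There are an absolute constant $C_0$ and constants $A_d$ with the following property. Fix real numbers $d>2$, $\eta>0$ and $B\ge1$. Let $\varepsilon$ be sufficiently small, and let
$$3\le\rho\le\varepsilon^{-B},\qquad \exp(-\varepsilon^{-B})\le\delta\le1/10.$$
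Then there is an instance with unit base weights, $(A_d,d)$-growth and cdd at most $d+C_0$ on which every $(\varepsilon,\delta)$-estimator makes at least
$$\varepsilon^{\eta}\left(\frac{\rho\ln(1/\delta)}{\varepsilon^2}\right)^{d}$$
probes in expectation.

Consequently, let $\alpha>C_0+2$. If $O_\alpha(\rho^a(\log n)^b\varepsilon^{-c})$ probes suffice for failure probability $1/n$ on all graphs of cdd at most $\alpha$, then $a,\ b,\ c/2\ge\alpha-C_0$.

Theorem 1 attains $a=b=c/2=\alpha$. I do not determine the additive constant $C_0$ or remove the factor $\varepsilon^\eta$.

**Theorem 3 (Chernoff bound for passage times).** Take any finite graph in which $s$ and $t$ are connected. Give it independent nonnegative weights, each supported in an interval of length at most $b$. Then the $s$–$t$ distance $T$ satisfies $\operatorname{Var}T\le4b\,\mathbb ET$. Moreover, for every positive $\bar\mu\ge\mathbb ET$ and $0\le x\le\bar\mu$,
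$$\Pr(|T-\mathbb ET|\ge x)\le2\exp\left(-\frac{x^2}{32\,b\bar\mu}\right).$$

Weights may vanish here, and nothing is assumed about the number of edges on a shortest path. In the probing model, charging squared ranges gives a variance bound of order $\rho b\,\mathbb ET$. Theorem 3 removes this factor $\rho$, which is needed to reach the optimal exponent.

**Theorem 4 (no geometric hypothesis).** Let $\varepsilon,\delta,p\in(0,1/2]$, and suppose $\Pr(X_e\le(1+\varepsilon/4)w_e)\ge p$ for every $e$. Then on every graph there is a nonadaptive $(\varepsilon,\delta)$-estimator with at most
$$\exp\left(O\Big(\frac{\rho^2}{\varepsilon\delta}\ln^2\frac{\rho}{\varepsilon\delta p}\Big)\right)$$
probes.

This covers i.i.d. multipliers with any fixed law, after rescaling $w$ by the essential infimum of that law. It is useful for fixed $\delta$, and does not give a polylogarithmic bound at $\delta=1/n$.

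## 2. Proof of Theorem 3

Like Aldous [4], we follow the conditional expectation of $T$ as a ball grows around $s$. Without memorylessness, the expected remaining time is not monotone. We show that it stays within $b$ of a monotone process, and that this is enough.

Scale so that $b=1$. Replace an edge with weight in $[a_e,a_e+1]$, $a_e\ge 0$, by a path consisting of one edge of weight $X_e-a_e$ and deterministic edges of weight at most $1$ that sum to $a_e$. We may thus assume $X_e\in[0,1]$. By rounding and taking a limit, we may also assume that all supports are finite. Put $\mu=\mathbb ET$.

**The exploration.** Maintain a set $S$, initially $\{s\}$, with labels $d(u)$ for $u\in S$, starting from $d(s)=0$. For each edge maintain a lower bound $\ell_e$ on $X_e$, initially the least point of its support. A *boundary edge* $e=uv$ has $u\in S$ and $v\notin S$. Its *key* is $d(u)+\ell_e$. Let $\tau$ be the least key.

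At each step, take a boundary edge $e=uv$ of least key and ask whether $X_e=\ell_e$.

- If so, add $v$ to $S$ with $d(v)=\tau$.
- If not, raise $\ell_e$ to the next point of the support.

Stop when $t\in S$. The number of steps is bounded. As in Dijkstra's algorithm, $\tau$ never decreases, and for each $u\in S$ the label $d(u)$ is the true distance from $s$ and is at most $\tau$.

Let $\mathcal F_i$ be the information after $i$ steps. Set $M_i=\mathbb E[T\mid\mathcal F_i]$ and $\Delta_i=M_{i+1}-M_i$. Given $\mathcal F_i$, the weights are independent, and edges with no endpoint in $S$ have their original laws. Each question concerns one weight, and changing one weight changes $T$ by at most $1$. Hence $|\Delta_i|\le1$.

**A nearly monotone decomposition.** Suppose $t\notin S$. Let $S^+$ consist of $S$ and its neighbours, and let $D(S)$ be the actual distance from $S^+$ to $t$. Cutting a path after its last visit to $S$ shows that
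$$D(S)=\min_{v\in S^+\setminus S}\operatorname{dist}_{G-S}(v,t).$$
So $D(S)$ depends only on edges with no endpoint in $S$. For deterministic $S$, put $g(S)=\mathbb ED(S)$. This function is nonincreasing in $S$, and $g(\{s\})\le\mu$.

Decomposing at the last exit from $S$ gives
$$T=\min_{e=uv\text{ boundary}}\big(d(u)+X_e+\operatorname{dist}_{G-S}(v,t)\big).$$
Every boundary edge satisfies $\tau\le d(u)+X_e\le\tau+1$. Therefore $\tau+D(S)\le T\le\tau+D(S)+1$. Taking conditional expectations,
$$M_i=\tau_i+g_i+Y_i,\qquad g_i=g(S_i),\quad 0\le Y_i\le1.$$
From the stopping time on, set $\tau_i=T$ and $g_i=Y_i=0$. The decomposition still holds, $\tau_i$ is nondecreasing, and $g_i$ is nonincreasing.

**The quadratic variation.** Put $a_i=\tau_{i+1}-\tau_i\ge0$ and $c_i=g_i-g_{i+1}\ge0$. Then $Y_i+\Delta_i-Y_{i+1}=a_i-c_i$, while $Y_i+\Delta_i+Y_{i+1}\in[-1,3]$. Multiplying,
$$(Y_i+\Delta_i)^2-Y_{i+1}^2\le3a_i+c_i.$$
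Sum over $i$. The final value of $Y$ is $0$, and $\sum c_i\le\mu$, and $\sum a_i\le T=\mu+\sum\Delta_i$. This gives the pathwise inequality
$$\sum_i\Delta_i^2\le4\mu+\sum_iH_i\Delta_i,\qquad H_i=3-2Y_i\in[1,3]. \tag{2}$$
Since $H_i$ is $\mathcal F_i$-measurable, taking expectations gives $\operatorname{Var}T\le4\mu$.

**Exponential moments.** Let $|\lambda|\le1/16$ and $\theta_i=\lambda+2\lambda^2H_i$. Then $|\theta_i|\le\frac{11}8|\lambda|$, so $\theta_i^2\le2\lambda^2$. By (2) and the inequality $z-z^2\le\ln(1+z)$ for $|z|\le1/2$,
$$\lambda(T-\mu)-8\lambda^2\mu\le\sum_i(\theta_i\Delta_i-2\lambda^2\Delta_i^2)\le\sum_i\ln(1+\theta_i\Delta_i).$$
The product $\prod_i(1+\theta_i\Delta_i)$ has mean $1$. Thus $\mathbb Ee^{\lambda(T-\mu)}\le e^{8\lambda^2\mu}$. Markov's inequality with $\lambda=\pm x/(16\bar\mu)$ completes the proof. ∎

## 3. Proof of Theorem 1

The first lemma is the packing argument of [1].

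**Lemma 5.** If the cdd is at most $\alpha$, then $G$ has $(6^\alpha,\alpha)$-growth.

*Proof.* The count is zero for $r\ge R$, so let $r<R$. Take a subdivision with $k\ge2$ and doubling dimension at most $\alpha$. On each counted edge $e$, choose a subdivision vertex at distance at least $w_e/3$ along $e$ from both ends. These vertices lie in the ball of radius $R$ around $s$, and are pairwise more than $2r/3$ apart. That ball is covered by $2^{\alpha\lceil\log_2(3R/r)\rceil}\le(6R/r)^\alpha$ balls of radius $r/3$, each containing at most one chosen vertex. ∎

For $R\ge L$, let $T_R$ be the actual $s$–$t$ distance in $(V,E_R)$. A path from $s$ of actual length at most $R$ lies in $E_R$. Hence
$$T\le T_R,\qquad\text{with equality if }T\le R. \tag{3}$$
For $D>0$, define
$$Q(R,D,\varepsilon,\delta)=\Big\{e\in E_R:\ \rho w_e>\frac{\varepsilon^2D}{800\ln(4/\delta)}\Big\}.$$
The growth hypothesis gives
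$$|Q(R,D,\varepsilon,\delta)|\le A\Big(\frac{800\rho\ln(4/\delta)}{\varepsilon^2}\cdot\frac RD\Big)^d. \tag{4}$$
As in [1], a *simulation* keeps all probed weights and samples the others afresh. Write $\hat T$ and $\hat T_R$ for the simulated versions of $T$ and $T_R$.

**Lemma 6.** Condition on a transcript in which all of $Q(R,D,\varepsilon,\delta)$ has been probed. There is an interval $I$ that contains each of $T_R$ and $\hat T_R$ with conditional probability at least $1-\delta/2$, and whose length satisfies
$$|I|\le\tfrac\varepsilon2\max(y,D)\qquad\text{for every }y\in I.$$

*Proof.* The two variables have the same conditional law. Let $\mu$ be its mean, and put $\bar\mu=\max(\mu,D)$, $\gamma=\varepsilon/5$ and $I=[\mu-\gamma\bar\mu,\mu+\gamma\bar\mu]$. Every weight in $E_R$ has conditional range at most $b=\gamma^2D/(32\ln(4/\delta))$. Theorem 3 gives the probability bound. For $y\in I$ we have $\bar\mu\le\max(y,D)/(1-\gamma)$, and $2\gamma/(1-\gamma)\le\varepsilon/2$. ∎

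**The adaptive estimator.** We first locate $T$ within a constant factor. Maintain an interval $[l,h]$ intended to contain $T$, initially $[L,\rho L]$. While $\kappa=h/l$ exceeds $216$, do the following.

1. Put $R=l\kappa^{1/3}$ and $D=l\kappa^{2/3}$.
2. Probe $Q(R,D,1,\delta/\kappa)$ and simulate.
3. If $\hat T_R\le2D$, set $h=3D$. Otherwise set $l=R$.

Call the round *good* if $T_R,\hat T_R\in I$. A good round preserves $T\in[l,h]$. Indeed, if $\hat T_R\le2D$, then $T\le T_R\le3D$. If instead $\hat T_R>2D$, then $T>R$, because $T\le R$ would give $T_R=T\le D$ and hence $\hat T_R\le3D/2$.

Whether or not the round is good, the new ratio is at most $3\kappa^{2/3}\le\kappa/2$. Thus $\kappa/27$ is replaced by at most $(\kappa/27)^{2/3}$, and there are $O(\log\log(\rho+3))$ rounds. The probability that some round is bad is at most $\delta/108$, since $\sum 1/\kappa\le1/108$ along every run. By (4) and $d\ge1$, the number of probes so far is at most
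$$A\Big(800\rho\ln(4/\delta)\sum_{\text{rounds}}\frac{1+\ln\kappa}{\kappa^{1/3}}\Big)^d.$$
The sum is bounded by an absolute constant, because $\kappa$ at least halves in each round.

Finally, probe $Q(h,l,\varepsilon,\delta/2)$, simulate, and output $\hat T_h$. If $T\in[l,h]$, then $T_h=T$ by (3). Lemma 6 then gives $|\hat T_h-T|\le\varepsilon T$ outside an event of probability at most $\delta/2$. Since $h/l\le216$, (4) gives the claimed total.

**The nonadaptive estimator.** Probe $Q(4D,D,\varepsilon,\delta)$ for every $D=2^jL$ with $0\le j\le\lfloor\log_2\rho\rfloor$. Simulate, and output $\hat T$. The probe count follows from (4).

Condition on the probes. Let $y$ be a conditional median of $T$. Choose the listed $D$ with $D\le y<2D$, and put $R=4D$. By (3), $y$ is also a median of $T_R$, so $y\in I$. Therefore $|I|\le\varepsilon y/2$ and $I\subseteq[y/2,R]$. With probability at least $1-\delta$, both $T_R$ and $\hat T_R$ lie in $I$. In that case they equal $T$ and $\hat T$ by (3), and $|\hat T-T|\le\varepsilon y/2\le\varepsilon T$. ∎

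## 4. Proof of Theorem 2

The natural hard instance consists of many long parallel random paths. In a doubling graph, such paths must be close together, and switching between them can reduce the fluctuations. We use a hierarchy of parallel paths in which, at each level, switching costs more than it can save.

### 4.1 Two probabilistic lemmas

Call a random variable $\xi$ *$\sigma$-spread* if, for some $y$,
$$\Pr(\xi\le y)\ge\tfrac14\quad\text{and}\quad\Pr(\xi\ge y+\sigma)\ge\tfrac14.$$
Its *clipping* is $U=\min(1,(\xi-y)_+/\sigma)$. Since $U$ takes each of the values $0$ and $1$ with probability at least $1/4$, we have $\operatorname{Var}U\ge1/8$.

The next lemma uses a small change of measure, in the spirit of Chatterjee [5].

**Lemma 7.** Fix $B'$. Let $m$ be sufficiently large in terms of $B'$, and let $1\le K\le m^{B'}$. If $\xi$ is $\sigma$-spread, then the minimum of $K$ independent sums, each of $m$ independent copies of $\xi$, is $\sigma'$-spread, where $\sigma'=\sigma\sqrt m/(8\ln^2m)$.

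*Proof.* Write the law of $\xi$ as $\frac14\mu_{-1}+\frac12\mu_0+\frac14\mu_1$, with $\mu_{-1}$ supported on $(-\infty,y]$ and $\mu_1$ on $[y+\sigma,\infty)$. Generate a sum $S$ by first drawing a label in $\{-1,0,1\}$ for each summand.

Put $\theta=1/(\sqrt m\ln^2m)$. Independently with probability $\theta$, change each label $1$ to $-1$ and redraw that summand from $\mu_{-1}$. Call the new sum $S'$. The number of changes is binomial with mean $\theta m/4$, and each change lowers the sum by at least $\sigma$. So $S'\le S-\sigma'$ except with probability $e^{-\theta m/32}$.

The modified labelled sample has density $\prod_i(1-\theta\,\mathrm{label}_i)$ with respect to the original one. By Hoeffding's inequality, its labels sum to at least $-\theta m/2-\sqrt m\ln m$ except with probability $e^{-(\ln^2m)/2}$. On this event the density is at most $\exp(\theta^2m/2+1/\ln m)=1+o(1)$. Hence, uniformly in $z$,
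$$\Pr(S\le z)\le\Pr(S'\le z-\sigma')+o(1/K)\le(1+o(1))\Pr(S\le z-\sigma')+o(1/K).$$
Choose $z$ with $\Pr(S<z)\le1/(2K)\le\Pr(S\le z)$. The minimum of $K$ copies of $S$ is at least $z$ with probability at least $1/2$. It is at most $z-\sigma'$ with probability at least $1-e^{-1/2}-o(1)>1/4$. ∎

The next lemma adapts the revealment argument of Schramm and Steif [6].

**Lemma 8.** Let $f$ be a function of $M$ independent fair bits. Suppose that $f$ is a minimum of sums of $N$ distinct bits, is invariant under a transitive group of permutations of the bits, and is $\sigma$-spread with clipping $U$. Let $\mathcal F$ be the transcript of an algorithm that reads $qM$ of these bits in expectation, and possibly other independent variables. Then
$$\mathbb E\operatorname{Var}(U\mid\mathcal F)\ge\frac18-\frac{2N}{\sigma^2}\sqrt q.$$

*Proof.* We may assume $q>0$. A pivotal bit of value $0$ belongs to every minimizing sum, so there are at most $N$ such bits. Whether a bit is pivotal does not depend on its value, so the expected number of pivotal bits is at most $2N$. Let $U_j$ be the degree-$j$ part of the Fourier–Walsh expansion of $U$. Then
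$$\mathcal I:=\sum_jj\|U_j\|_2^2=\frac14\sum_e\mathbb E\big(U(x^{e\to1})-U(x^{e\to0})\big)^2\le\frac N{2\sigma^2}.$$

Let $Q$ be the set of bits read, and let $j\ge1$. Fixing the bits in $Q$ does not change the coefficient in $U_j$ of any $j$-set disjoint from $Q$. By Parseval's identity,
$$\mathbb E[U_j^2\mid\mathcal F]\ge\mathbb E[U_j\mid\mathcal F]^2+\sum_{|S|=j,\ S\cap Q=\emptyset}\hat U(S)^2.$$
Taking expectations and using transitivity,
$$\|\mathbb E[U_j\mid\mathcal F]\|_2^2\le\sum_e\Pr(e\in Q)\sum_{|S|=j,\ S\ni e}\hat U(S)^2=qj\|U_j\|_2^2.$$
Put $j_0=\lfloor q^{-1/2}\rfloor$. Use this bound and Cauchy–Schwarz for $j\le j_0$, and use $\sum_{j>j_0}\|U_j\|_2^2\le\mathcal I/(j_0+1)$ for the rest. This gives
$$\|\mathbb E[U\mid\mathcal F]-\mathbb EU\|_2\le\sqrt{qj_0\mathcal I}+\sqrt{\mathcal I/(j_0+1)}\le2q^{1/4}\sqrt{\mathcal I}.$$
The claim follows from $\operatorname{Var}U\ge1/8$ and the law of total variance. ∎

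### 4.2 The base graph

Let $h_0=\lceil2d\rceil$, and let $D\ge1$ and $H\ge h_0$ be integers. Put
$$\phi(y)=(d-1)\log_2y+\log_2\max(y,D).$$
Build a tree $\mathcal T$ with unit edges downwards from a node $o$ of height $H$. A node of height $y>h_0$ has $2^{\lfloor\phi(y)\rfloor-\lfloor\phi(y-1)\rfloor}$ children of height $y-1$. This number is $1$ or $2$, since $\phi(y)-\phi(y-1)\le d/(h_0\ln2)<1$. The number of descendants at height $y'$ of a node of height $y$ is within a factor $2$ of
$$\Big(\frac y{y'}\Big)^{d-1}\frac{\max(y,D)}{\max(y',D)}. \tag{5}$$
We allow a nonbranching path of any length to be attached above $o$ as padding. The upper bound on the number of descendants then still holds at all heights.

Let $G$ be the strong product of $\mathcal T$ with the path $\{0,\dots,D\}$. That is, distinct vertices $(v,p)$ and $(v',p')$ are joined by a unit edge when $d_{\mathcal T}(v,v')\le1$ and $|p-p'|\le1$. Distance in $G$ is the maximum of the two coordinate distances, and all degrees are at most $11$.

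**Lemma 9.** $G$ has $(A_d,d)$-growth and cdd at most $d+C_0$.

*Proof.* Take integers $R\ge r\ge h\ge1$. We cover a ball $B_{\mathcal T}(z,R)$ by balls of radius $r$. For a node of height $y$ in the ball, let $y'$ be the largest multiple of $h$ with $y'\le y+r$. Use its ancestor at height $y'$ as a centre, or the top node if there is no such ancestor.

There are at most $2R/h+2$ values of $y'$, all at least $r-h+1$. Put $R'=R-r+h-1$. The node and $z$ have a common ancestor of height at most $y+R\le y'+R'$. So all centres of height $y'$ descend from one node of height at most $y'+R'$. By (5), their number is at most
$$2\Big(1+\frac{R'}{y'}\Big)^{d-1}\Big(1+\frac{R'}{\max(y',D)}\Big). \tag{6}$$

*Growth.* Take $h=\lceil r/2\rceil$. Then $R'\le R$, and the $i$-th smallest $y'$ is at least $ir/2$, where $1\le i\le6R/r$. So (6) is at most
$$6\Big(\frac{8R}{ir}\Big)^{d-1}\frac{\max(R,D)}{\max(r,D)}.$$
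This is summable in $i$, since $d>2$. A ball of radius $R$ in the path is covered by $O(\min(R,D)/\min(r,D))$ balls of radius $r$. Multiplying, every ball of radius $R$ in $G$ is covered by $O_d((R/r)^d)$ balls of radius $r$. The case $r=1$ gives $(A_d,d)$-growth, because degrees are bounded and all weights are $1$.

*Doubling.* Take $R=2r$ and $h=\lceil r/(2d)\rceil$. Number the values of $y'$ increasingly from $i=0$, so that $i\le8d+1$. Then $R'\le r(1+\frac1{2d})$ and $y'\ge r(1+\frac{i-1}{2d})$. So (6) is at most
$$2^{d+1}\Big(1-\frac{i-2}{4d+2i-2}\Big)^d=O(2^de^{-i/20}),$$
with an absolute implied constant. The path factor needs at most two balls. Hence every ball of radius $2r$ in $G$ is covered by $O(2^d)$ balls of radius $r$.

Now consider a ball of real radius $R$ in any subdivision of $G$. If $R<10$, the ball meets $O(1)$ original edges, each in $O(1)$ intervals of length at most $2R$. So $O(1)$ balls of radius $R/2$ cover it.

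If $R\ge10$, put $r=\lfloor R/2\rfloor-1$. Every point of the ball is within $1/2$ of a fixed ball of $G$ of radius $2r+4$. By bounded degree, that ball is a union of $O(1)$ balls of radius $2r$, so it is covered by $O(2^d)$ balls of radius $r$. Enlarging these to radius $R/2$ covers the original ball. ∎

### 4.3 The random weights

Fix an integer $k\ge1$ with $(8d+2)/(k+4)<\eta$. From now on, constants may depend on $d,k,B$, and asymptotic notation refers to $\varepsilon\to0$. Put
$$m=\lfloor\varepsilon^{-2/(k+4)}\rfloor,\qquad K=\lceil\tfrac12(m/2)^{d-1}\rceil,\qquad Y_j=h_0m^j,$$
$$\ell_0=1,\qquad \ell_{j+1}=m\ell_j+2(Y_{j+1}-Y_j).$$
Then $m^k\le\ell_k=O(m^k)$. With $\Lambda=\ln(1/\delta)$, put
$$\tau=\max(1,\lfloor\Lambda/m\rfloor),\qquad\nu=m\tau\ge\Lambda/2,\qquad D=\nu\ell_k,\qquad H=\lfloor\rho D/6\rfloor.$$
For small $\varepsilon$ we have $2Y_k\le\min(H,D)$. Use the graph of §4.2, with $s=(o,0)$ and $t=(o,D)$.

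*Column* $p$ is the set $\mathcal T\times\{p\}$. A *crossing* of the strip $[p,p']$ is a path from column $p$ to column $p'$ whose internal vertices lie strictly between these columns. Any path that traverses a strip contains a crossing of it. Crossings of strips with disjoint interiors are edge-disjoint.

We define *gadgets* and *bundles* recursively. A level-$j$ gadget at a node $v$ of height $Y_j$ has terminals $(v,p)$ and $(v,p+\ell_j)$. It lies in the strip $[p,p+\ell_j]$ and uses only the subtree of $v$.

- A **level-0 gadget** is the single edge $e$ between its terminals. It carries an independent fair bit $x_e$, which is its *value*.
- A **level-$j$ bundle** uses a set of nodes of height $Y_j$ with distinct ancestors at height $2Y_j$. At each node it has a *chain* of $m$ consecutive level-$j$ gadgets. All chains occupy the same strip. Its value is the minimum, over chains, of the sum of the $m$ gadget values.
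- A **level-$(j+1)$ gadget** at $v$ has a level-$j$ bundle on $K$ descendants of $v$, centred in its strip. These descendants exist by (5). The two ends of each chain are joined to the respective terminals by diagonal paths of $Y_{j+1}-Y_j$ edges that follow the tree. The gadget's value is that of the bundle.

Relative to a given gadget or bundle, assign *cost* $1+x_e/m$ to its bit-carrying edges, cost $1$ to its other edges, and cost $2$ to all remaining edges of $G$.

**Lemma 10.** If a gadget or bundle has value $f$ and its strip has width $\ell$, then every crossing of the strip costs at least $\ell+f/m$. A gadget contains a path of exactly this cost between its terminals.

*Proof.* For the last assertion, follow a best chain recursively. We prove the lower bound by induction. It is clear for level-0 gadgets.

Consider a level-$j$ bundle. Its value is at most $m^{j+1}$. Suppose a crossing uses edges of two different chains. Their subtrees are more than $2Y_j$ apart, so the crossing uses at least $2Y_j\ge m^j$ edges of cost $2$. It has at least $\ell$ edges in all, so it costs at least $\ell+m^j\ge\ell+f/m$. If the crossing uses edges of at most one chain, apply the induction hypothesis in the strips of that chain's $m$ gadgets and add.

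For a level-$(j+1)$ gadget, apply the bundle bound to the middle strip. Crossing each of the two outer strips costs at least its width. ∎

Under each node of height $2Y_k$, choose one node of height $Y_k$. Let $J$ be the number of chosen nodes. Fill $[0,D]$ with $\tau$ consecutive level-$k$ bundles, all on these same $J$ nodes. Each chosen node $u$ thus has a *lane* of $\nu$ gadgets. With $\omega=\rho/3\ge1$, define the actual weights as follows:

- an edge of a bundle has weight $\omega$ times its cost;
- an edge inside column $0$ or column $D$ has weight $1$;
- every other edge has weight $3\omega$.

These weights are independent and lie in $[1,\rho]$.

By (5), $J=\Omega(\rho^d\nu^{d-1})$. The restrictions on $\rho$ and $\delta$ give $J,\tau\le m^{O(1)}$. The total number of bits is
$$M=J\nu(mK)^k=\Omega\big((\rho\Lambda m^k)^d\big). \tag{7}$$

Let $S_{u,b}$ be the sum of the $m$ gadget values of lane $u$ in bundle $b$. Define the normalized distance
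$$W=\frac m\omega\big(T-2(H-Y_k)-\omega D\big).$$

**Lemma 11.** $\displaystyle\sum_{b=1}^\tau\min_uS_{u,b}\le W\le\min_u\sum_{b=1}^\tau S_{u,b}.$

*Proof.* For the upper bound, descend in column $0$, follow a best lane, and ascend in column $D$. This path has length at most $2H+2\omega D\le3\omega D$. An $s$–$t$ path with no bundle edge has length at least $3\omega D$. So some shortest path uses a bundle edge.

That path descends from height $H$ to height at most $Y_k$ and returns. It therefore has at least $2(H-Y_k)$ non-bundle edges. Subtract $1$ from the weight of every non-bundle edge. All weights remain nonnegative, and non-bundle edges that are not inside column $0$ or $D$ still weigh at least $2\omega$. Applying Lemma 10 to each of the $\tau$ strips, the remaining length is at least $\omega(D+\frac1m\sum_b\min_uS_{u,b})$. ∎

### 4.4 No estimator uses few probes

Suppose an $(\varepsilon,\delta)$-estimator makes at most $M/m$ probes in expectation. Let $\mathcal F$ be its transcript. Since $T\le\rho D$, its output yields an $\mathcal F$-measurable $\hat W$ with
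$$\Pr(|\hat W-W|>\Delta)\le\delta,\qquad\Delta=3\varepsilon mD=O(\nu m^{k/2-1}). \tag{8}$$
Put $\sigma_j=(\sqrt m/(8\ln^2m))^j$. By Lemma 7, the value of a level-$k$ gadget is $\sigma_k$-spread, and the value of each level-$k$ bundle is $\sigma_{k+1}$-spread. These values are minima of sums of $m^k$ and $m^{k+1}$ bits, respectively. They are invariant under permuting chains, and permuting gadgets within a chain, at every level. These permutations act transitively on the bits. So Lemma 8 applies to both, with $N/\sigma^2=(\ln m)^{O(1)}$.

**Case 1: $\tau=1$.** By Lemma 11, $W$ is the value of the single bundle. Let $U$ be its clipping. Lemma 8 with $q\le1/m$ gives
$$\mathbb E\operatorname{Var}(U\mid\mathcal F)\ge1/8-o(1).$$
On the other hand, $\nu=m$, so $\Delta=o(\sigma_{k+1})$. Applying the same clipping map to $\hat W$ predicts $U$ with mean squared error at most $\delta+o(1)\le1/10+o(1)$. This is a contradiction.

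**Case 2: $\tau\ge2$.** Now $m\le\nu\le\Lambda$, so $2^\nu\delta=o(1)$. Fix a lane $u$ in which the expected fraction of bits read is at most $1/m$. Let $Z_1,\dots,Z_\nu$ be its gadget values and $U_1,\dots,U_\nu$ their clippings.

Let $x$ be the vector of all bits, and obtain $x'$ by resampling the unread ones. Write $Z_i'$ and $U_i'$ for the resulting values. For $P\subseteq[\nu]$, let $x^P$ agree with $x'$ on the gadgets of lane $u$ indexed by $P$, and with $x$ elsewhere. For fixed $P$, the pair $(\mathcal F,x^P)$ has the same law as $(\mathcal F,x)$. By (8) and a union bound over the $2^\nu$ sets $P$, with probability $1-o(1)$,
$$W(x^P)\ge W(x)-2\Delta\qquad\text{for all }P. \tag{9}$$

Each $S_{v,b}$ is a passage time in a series–parallel graph with weights in $\{0,1\}$. All of them have the same mean, which is at most $m^{k+1}$. By Theorem 3 and a union bound, with probability $1-o(1)$ all $J\tau$ of them are within $m^{(k+1)/2}\ln m$ of that mean. On this event, Lemma 11 gives
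$$W(x)\ge\sum_iZ_i-2\nu m^{(k-1)/2}\ln m. \tag{10}$$

Take $P=\{i:Z_i'<Z_i\}$. Lemma 11 also gives
$$W(x^P)\le\sum_iZ_i-\sum_i(Z_i-Z_i')_+.$$
Combining this with (9) and (10), we get $\sum_i(Z_i-Z_i')_+=o(\nu\sigma_k)$ with probability $1-o(1)$. Since $(U_i-U_i')_+\le\min(1,(Z_i-Z_i')_+/\sigma_k)$, it follows that
$$\frac1\nu\sum_i\mathbb E(U_i-U_i')_+=o(1). \tag{11}$$

However, given $\mathcal F$, the variables $U_i,U_i'\in[0,1]$ are independent and identically distributed. Thus
$$\mathbb E(U_i-U_i')_+\ge\tfrac12\mathbb E(U_i-U_i')^2=\mathbb E\operatorname{Var}(U_i\mid\mathcal F).$$
By Lemma 8 and concavity of the square root, the average of the right side over $i$ is at least $1/8-(\ln m)^{O(1)}/\sqrt m$. This contradicts (11).

**Conclusion.** Every estimator makes more than $M/m$ probes in expectation. By (7) and the choices of $m$ and $k$, for small $\varepsilon$,
$$\frac Mm=\Omega\Big((\rho\Lambda)^d\,\varepsilon^{-2d+(8d+2)/(k+4)}\Big)\ge\varepsilon^\eta\Big(\frac{\rho\Lambda}{\varepsilon^2}\Big)^d.$$

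For the last assertion of Theorem 2, take $d=\alpha-C_0$. Without padding, $10\le n\le\varepsilon^{-O(1)}$. Let $\varepsilon\to0$ in each of three regimes.

- Take $\rho=3$ and $\delta=1/10$. Letting $\eta\to0$ gives $c\ge2d$.
- Take $\rho=\varepsilon^{-B}$ and $\delta=1/10$. Letting $B\to\infty$ gives $a\ge d$.
- Take $\rho=3$ and $\Lambda=\varepsilon^{-B}$, and pad the tree until $1/\delta\le n\le2/\delta$. Letting $B\to\infty$ gives $b\ge d$. ∎

## 5. Proof of Theorem 4

The argument follows Friedgut's junta method [7]. Hypercontractivity was introduced to first passage percolation by Benjamini, Kalai and Schramm [8].

Give $\{0,\dots,q-1\}^E$, $q\ge2$, the uniform measure. Let $P_\theta$ be the averaging operator that resamples each coordinate independently with probability $\theta\in(0,1]$. We use the following standard form of hypercontractivity: for an absolute $c\in(0,1/2)$ and every function $g$,
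$$\|P_\theta g\|_2\le\|g\|_r,\qquad\text{where }\frac2r=1+\beta,\quad\beta=\frac{c\theta}{\ln q}. \tag{12}$$
It follows by tensorization from the fact that uniform resampling on $q$ points has log-Sobolev constant of order $1/\ln q$ [9].

Scale so that $L=1$, and put $\zeta=\varepsilon\delta/8$.

**Discretization.** Replace $X_e$ by $w_e$ whenever $X_e\le(1+\varepsilon/4)w_e$. The new distance $\tilde T$ satisfies $0\le T-\tilde T\le\varepsilon T/4$. Write the new weights as $F_e(U_e)$, where $F_e$ is the quantile function and the $U_e$ are independent and uniform on $[0,1]$. Then $F_e=w_e$ on $[0,p]$. After probing $e$, the algorithm can generate $U_e$ from its conditional law using private coins.

Let $q=\lceil\rho^2/(p\zeta)\rceil$ and $z_e=\lfloor qU_e\rfloor$. Let $f(z)$ and $f^+(z)$ be the distances under the lower weights $F_e(z_e/q)$ and the upper weights $F_e((z_e+1)/q)$. Then $f\le\tilde T\le f^+$.

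The upper law of an edge arises from its lower law by moving mass $1/q$ from $w_e$ to $F_e(1)$. The lower law has mass at least $p$ at $w_e$. So, given the lower weights, we can produce a copy of the upper weights by raising each edge independently with probability at most $1/(pq)$. Choose a shortest path $\gamma(z)$ for the lower weights. Its base length is at most $\rho$. Following it after the raising gives
$$\mathbb E|\tilde T-f|\le\mathbb Ef^+-\mathbb Ef\le\rho^2/(pq)\le\zeta.$$

**Smoothing.** Let $\theta=\zeta/\rho^2$, and obtain $z'$ from $z$ by resampling each coordinate with probability $\theta$. Following $\gamma(z)$ gives $\mathbb E(f(z')-f(z))_+\le\theta\rho^2=\zeta$. Since $(z,z')$ is exchangeable, $\|f-P_\theta f\|_1\le2\zeta$.

**Choosing the probes.** Put $\pi_e=\Pr(e\in\gamma(z))$. Then $\sum_ew_e\pi_e\le\rho$, and $w_e\le\rho$ whenever $\pi_e>0$. Probe
$$Q=\{e:w_e\pi_e\ge\kappa\},\qquad\kappa=\big(\zeta^2/(4\rho^4)\big)^{1/\beta},$$
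and output $g=\mathbb E[P_\theta f\mid z_Q]$. We have $|Q|\le\rho/\kappa$, which is within the stated bound.

Let $L_ef=f-\mathbb E_ef$, where $\mathbb E_e$ averages over $z_e$. Resampling $z_e$ increases $f$ by at most $\rho w_e\mathbf 1\{e\in\gamma(z)\}$. By Jensen's inequality and symmetry, $\|L_ef\|_r^r\le2(\rho w_e)^r\pi_e$. The operators $L_e$ and $P_\theta$ commute. So the Efron–Stein inequality, applied conditionally on $z_Q$, together with (12) gives
$$\|P_\theta f-g\|_2^2\le\sum_{e\notin Q}\|L_ef\|_r^2\le4\rho^2\sum_{e\notin Q}w_e^{1-\beta}(w_e\pi_e)^{1+\beta}\le4\rho^4\kappa^\beta=\zeta^2.$$
Altogether, $\mathbb E|\tilde T-g|\le4\zeta=\varepsilon\delta/2$. By Markov's inequality, with probability at least $1-\delta$,
$$|T-g|\le\varepsilon T/4+\varepsilon/2\le\varepsilon T.\qquad∎$$
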